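\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathsf H}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dis}{\mathrm{dis}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lip}{Lip}
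\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the convergence of second order spectra to the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Second order spectra of a self-adjoint operator do not pollute and they converge to the discrete spectrum. It has remained open whether they reach the essential spectrum for the test spaces used in practice. We prove a Hoffman--Wielandt inequality which matches the second order spectrum with the Galerkin eigenvalues. It yields convergence to the whole spectrum for all bounded band matrices, for ergodic lattice operators in every dimension, and for finite element discretisations of large classes of Schr\"odinger operators. For an arbitrary finite range operator on $\Z^d$ we show that the whole boundary of the spectrum is detected along a sequence of cubes of density one. The interior can be missed as soon as $d=2$: the edge spectrum of a Chern insulator is invisible to all sections by squares. This answers a question of Shargorodsky.

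\medskip\noindent
Keywords: second order spectrum, essential spectrum, spectral pollution, projection methods, edge states.

\medskip\noindent
2020 Mathematics Subject Classification: 47A58, 47A10, 47B36, 65N25.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cL$ be a finite-dimensional subspace of the domain of a self-adjoint operator $A$ in a Hilbert space $\cH$. The second order spectrum $\Spec_2(A,\cL)$, introduced by Davies \cite{da}, consists of those $z\in\C$ for which some non-zero $u\in\cL$ satisfies $\langle (A-z)u,(A-\overline z)v\rangle=0$ for all $v\in\cL$. Its appeal lies in the enclosure
\begin{equation}\label{encl}
\Spec(A)\cap[\Re z-|\Im z|,\Re z+|\Im z|]\neq\varnothing,\qquad z\in\Spec_2(A,\cL),
\end{equation}
which rules out spectral pollution \cite{sh1,lesh}. To compute the spectrum in this way, one also needs the inclusion
\begin{equation}\label{goal}
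\Spec(A)\subseteq\lim_{n\to\infty}\Spec_2(A,\cL_n)
\end{equation}
as the test spaces $\cL_n$ fill $\cH$. The problem of its validity was posed in \cite{sh1}.

The discrete spectrum is well understood. Convergence to it was proved by Boulton \cite{bo1,bo2}, multiplicities were determined by Boulton and Strauss \cite{bost}, and optimal rates by Strauss \cite{str}. To our knowledge, positive results on the essential spectrum have been confined to special models, such as those in \cite{bo0} and \cite[Section~4]{bo1}. Shargorodsky \cite{sh2} showed that \eqref{goal} is false in general, by building an operator together with test spaces of very rapidly growing dimension. He observed that the known numerical experiments all appeared to capture the whole spectrum, left open what happens in actual computations, and asked whether the failure persists when the growth of $\dim\cL_n$ is restricted.

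In this paper we prove \eqref{goal} for the standard discretisations of several large classes of operators. We also exhibit a standard discretisation for which it fails.

Section~\ref{s:match} shows that the upper half of $\Spec_2(A,\cL)$ is the spectrum of a dissipative perturbation of the Galerkin matrix, and that this perturbation is no larger than the residual $(I-P)A|_\cL$ in any Schatten norm of index $p\ge2$. The outcome is a one-to-one matching between second order spectral points and Galerkin eigenvalues, with constants independent of the dimension (Theorem~\ref{t:hw}).

Our main result is Theorem~\ref{t:main} in Section~\ref{s:conv}: \eqref{goal} holds whenever the residuals are bounded in some Schatten class of finite index. It applies to every bounded band matrix, with no assumption on the coefficients. A Szeg\H{o} type theorem covers ergodic operators in all dimensions. Section~\ref{s:fem} treats Schr\"odinger operators discretised by finite elements, including the perturbed periodic operator studied numerically in \cite{bost}.

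Section~\ref{s:lattice} concerns arbitrary finite range operators on $\Z^d$, for which the residuals need not be bounded in any such class. By a potential theoretic argument we show that, along cubes of density one, an invisible point must be interior to the spectrum and must obey strong constraints on the number of nearby states (Theorem~\ref{t:lattice}). The final section shows that such points exist. A single chiral edge mode on $\Z^2$ is always invisible (Theorem~\ref{t:chiral}), and the test spaces may be nested with $\dim\cL_n=n$.

Some ingredients have clear precedents. A factorisation of the form \eqref{fact} was used in \cite[Lemma~2.2]{sh2} to manufacture a counterexample. Its existence in general belongs to the classical theory of matrix polynomials and Riccati equations \cite{glr,laro}; what we add is the control of the factor by the residual. The comparison of a nearly Hermitian matrix with its real part through the Schur form goes back to Kahan \cite{ka}. Colbrook and Marletta \cite{coma} used a Schatten class version of that comparison, due to Gil', to exclude invisibility in the dissipative barrier method, and the counting step in Theorem~\ref{t:main} is of the same kind as theirs.

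\subsection{Notation}
We follow \cite{bost} where possible. For an open interval $I$, $\D(I)$ is the open disc with diameter $I$, and $E(I)$ is the spectral projection of $A$. For closed sets $\Omega_n\subset\C$ we put $\lim\Omega_n=\{z:\dist(z,\Omega_n)\to0\}$. We write $(\cL_n)\in\Lambda_1$ if the distance in the graph norm from each $u\in\Dom(A)$ to $\cL_n$ tends to zero. The symbol $\|\cdot\|_p$ is the Schatten norm, and $C$ denotes positive constants which may change from line to line.

\begin{definition}
The sequence $(\cL_n)$ is \emph{exact} for $A$ if $\R\cap\lim\Spec_2(A,\cL_n)=\Spec(A)$.
\end{definition}

By \eqref{encl}, exactness is equivalent to \eqref{goal}. Let $N=\dim\cL$, let $P$ be the orthogonal projection onto $\cL$, and define the Galerkin matrix and the residual by
\[
H=PA|_\cL,\qquad R=R(A,\cL)=(I-P)A|_\cL .
\]
Then $\langle (A-z)u,(A-\overline z)v\rangle=\langle Q(z)u,v\rangle$ for $u,v\in\cL$, where
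\[
Q(z)=(H-z)^2+R^*R .
\]
The polynomial $\det Q$ is monic of degree $2N$ and non-negative on $\R$. Its zeros, which form $\Spec_2(A,\cL)$ with algebraic multiplicities, can thus be listed as $z_1,\overline{z_1},\dots,z_N,\overline{z_N}$ with
\[
\Im z_j\ge0,\qquad \Re z_1\le\dots\le\Re z_N .
\]
The eigenvalues of $H$ are $\lambda_1\le\dots\le\lambda_N$, with orthonormal eigenvectors $u_j$. Note that $(A-\lambda_j)u_j=Ru_j$.

We use two results of \cite{bost}.
\begin{itemize}
\item[(A)] If $(\cL_n)\in\Lambda_1$, then $\Spec_\dis(A)\subseteq\lim\Spec_2(A,\cL_n)$.
\item[(B)] If $c\in\R\setminus\Spec(A)$, then $z\mapsto(z-c)^{-1}$ maps $\Spec_2(A,\cL)$ onto the set $\Spec_2((A-c)^{-1},(A-c)\cL)$ and preserves multiplicities.
\end{itemize}

\subsection{A toy model of invisible spectrum}
The following example shows that a residual of rank one is not in itself enough for \eqref{goal}.

\begin{example}\label{e:tan}
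Let $A$ be multiplication by $\tan t$ in $L^2(-\pi/2,\pi/2)$, so that $\Spec(A)=\R$. Let $\cL_n$ be spanned by $e^{2ijt}\cos t$ for $|j|\le n$. The graph norm of $q(t)\cos t$ is $\|q\|$, so $(\cL_n)\in\Lambda_1$. The space $\cL_n+A\cL_n$ has dimension $N+1$, so the residual has rank one. In the given basis the quadratic pencil is, up to a constant factor, the tridiagonal Toeplitz matrix with symbol
\[
(\sin t-z\cos t)^2=\alpha^2e^{2it}+2\alpha\beta+\beta^2e^{-2it},\qquad \alpha=-\tfrac{z+i}2,\quad\beta=-\tfrac{z-i}2 .
\]
Its determinant is $(N+1)(\alpha\beta)^N$. Hence $\Spec_2(A,\cL_n)=\{i,-i\}$ for all $n$.
\end{example}

\section{Second order spectra and Galerkin eigenvalues}\label{s:match}

\subsection{A dissipative factorisation}
Jensen's inequality shows that any orthonormal basis $(e_k)$ of $\cL$ satisfies
\begin{equation}\label{jensen}
\sum_k\|Re_k\|^p\le\|R\|_p^p,\qquad 2\le p<\infty,
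\end{equation}
with equality for $p=2$.

\begin{lemma}\label{l:fact}
There is an operator $Y\ge0$ on $\cL$ such that $Z=H+iY$ satisfies
\begin{equation}\label{fact}
Q(z)=(Z^*-z)(Z-z).
\end{equation}
The eigenvalues of $Z$ are $z_1,\dots,z_N$, and $\|Y\|_p\le\|R\|_p$ for $2\le p<\infty$.
\end{lemma}
\begin{proof}
For Hermitian $Y$, \eqref{fact} is equivalent to the Riccati equation
\begin{equation}\label{ricc}
Y^2+i(HY-YH)=W
\end{equation}
with $W=R^*R$. We first solve it for $W=R^*R+\delta$, where $\delta>0$. Let
\[
T=\begin{pmatrix}H&I\\-W&H\end{pmatrix},\qquad [(u,v),(u',v')]=\langle u,v'\rangle+\langle v,u'\rangle .
\]
Then $T$ is self-adjoint for the indefinite form $[\cdot,\cdot]$, and $\det(T-z)=\det((H-z)^2+W)$ is positive on $\R$. So the sum $\mathcal X$ of the root subspaces of $T$ in the upper half-plane has dimension $N$, and the form vanishes on $\mathcal X$. If $(0,v)\in\mathcal X$, then $\|v\|^2=[T(0,v),(0,v)]=0$. Therefore $\mathcal X$ is a graph, $\mathcal X=\{(u,iYu):u\in\cL\}$, and the vanishing of the form says that $Y=Y^*$. Invariance of $\mathcal X$ gives $-W+iHY=iY(H+iY)$, which is \eqref{ricc}.

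The restriction of $T$ to $\mathcal X$ is similar to $Z=H+iY$, so $e^{itZ}\to0$ exponentially as $t\to+\infty$. By \eqref{ricc}, the derivative of $e^{-itZ^*}Ye^{itZ}$ is $-e^{-itZ^*}(W+Y^2)e^{itZ}$. Integration over $(0,\infty)$ shows that $Y\ge0$.

The trace of \eqref{ricc} gives $\Tr Y^2=\Tr W$. The solutions are therefore bounded as $\delta\to0$, and any limit point $Y\ge0$ solves \eqref{ricc} with $W=R^*R$. The spectrum of $Z$ lies in the closed upper half-plane, so \eqref{fact} identifies it with $z_1,\dots,z_N$.

Finally, let $(e_k)$ be an orthonormal basis with $Ye_k=y_ke_k$. The commutator in \eqref{ricc} has zero diagonal in this basis. Hence $y_k=\|Re_k\|$, and \eqref{jensen} completes the proof.
\end{proof}

\subsection{The matching inequality}

\begin{theorem}\label{t:hw}
For $2\le p<\infty$ there is a constant $c_p$, depending only on $p$, such that for all $A$ and $\cL$
\begin{equation}\label{hw}
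\Big(\sum_{j=1}^N|z_j-\lambda_j|^p\Big)^{1/p}\le c_p\|R(A,\cL)\|_p .
\end{equation}
One can take $c_2=1$.
\end{theorem}
\begin{proof}
Write $Z=D+U$ in a Schur basis, with $D$ diagonal and $U$ strictly upper triangular. Then $H=\Re D+\Re U$ and $Y=\Im D+\Im U$. Lidskii's theorem \cite[Chapter~III]{bh}, applied to the Hermitian matrices $H$ and $\Re D$, gives
\[
\sum_j|\lambda_j-\Re z_j|^p\le\|\Re U\|_p^p .
\]
For $p=2$ we have $\|\Re U\|_2=\|\Im U\|_2$. Thus
\[
\sum_j|z_j-\lambda_j|^2\le\|\Im U\|_2^2+\|\Im D\|_2^2=\|Y\|_2^2\le\|R\|_2^2 .
\]
For general $p$, note that $\Im D$ is the diagonal of $Y$, so $\|\Im D\|_p\le\|Y\|_p$. The matrix $U/(2i)$ is the strictly upper triangular part of $Y$. By Matsaev's theorem \cite[Chapter~III]{gk}, triangular truncation is bounded in $\|\cdot\|_p$ for $1<p<\infty$, uniformly in the dimension. Hence $\|\Re U\|_p\le C\|Y\|_p$, and Lemma~\ref{l:fact} yields \eqref{hw}.
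\end{proof}

\begin{remark}
The constant $c_2=1$ is attained for $N=1$. The range of $p$ is also optimal. The case $p=\infty$ is excluded by \cite[Lemma~2.2]{sh2}. For $p<2$, take $H=\operatorname{diag}(t,2t,\dots,Nt)$ and let all entries of $R^*R$ equal $1/N$. Then $\|R\|_p=1$, while $z_j-\lambda_j\to iN^{-1/2}$ as $t\to\infty$.
\end{remark}

\begin{corollary}\label{c:count}
Let $2\le p<\infty$.
\begin{itemize}
\item[(i)] Let $\lambda\in\R$ and $\varepsilon>0$. If $\|(A-\lambda)u\|\le\varepsilon\|u\|$ on a $K$-dimensional subspace of $\cL$, then $|z_j-\lambda|<2\varepsilon$ for at least $K-(c_p\|R\|_p/\varepsilon)^p$ indices $j$.
\item[(ii)] $\sum_j\dist(z_j,\Spec(A))^p\le(c_p+1)^p\|R\|_p^p$.
\item[(iii)] $\big|\sum_jf(z_j)-\Tr Pf(A)P\big|\le2\Lip(f)\sqrt N\|R\|_2$ for every Lipschitz function $f$ on $\C$.
\end{itemize}
\end{corollary}
\begin{proof}
In (i), at least $K$ of the $\lambda_j$ lie in $[\lambda-\varepsilon,\lambda+\varepsilon]$, and at most $(c_p\|R\|_p/\varepsilon)^p$ indices have $|z_j-\lambda_j|\ge\varepsilon$. For (ii) and (iii), the spectral theorem gives
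\[
\dist(\lambda_j,\Spec(A))\le\|Ru_j\|,\qquad|\langle f(A)u_j,u_j\rangle-f(\lambda_j)|\le\Lip(f)\|Ru_j\| .
\]
Combine these with \eqref{jensen}, \eqref{hw} and, for (iii), the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Approximate eigenvectors}
In \cite{bost}, a unit vector with residual $\varepsilon$ is shown to produce a second order spectral point within a distance of order $\varepsilon^{1/(2N)}$. Positivity of $Y$ makes the dependence linear.

\begin{proposition}\label{p:quasi}
If $\lambda\in\R$ and $u\in\cL$ is a unit vector, then
\[
\dist(\lambda,\Spec_2(A,\cL))\le\sqrt2\,N\|(A-\lambda)u\| .
\]
\end{proposition}
\begin{proof}
Let $\delta$ be the left side and assume that $\delta>0$. In a Schur basis for $Z$, the matrix $X=(Z-\lambda)^{-1}$ is upper triangular and $|X_{jj}|\le1/\delta$. Since $\Im X=-X^*YX\le0$, for $j<k$ we have
\[
|X_{jk}|^2=4|(\Im X)_{jk}|^2\le4|\Im X_{jj}||\Im X_{kk}|\le4/\delta^2 .
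\]
Thus $\|X\|\le\|X\|_2\le\sqrt2N/\delta$. By \eqref{fact}, $\|(A-\lambda)u\|=\|(Z-\lambda)u\|\ge1/\|X\|$.
\end{proof}

\section{Convergence to the whole spectrum}\label{s:conv}

\subsection{Main result}

\begin{theorem}\label{t:main}
Let $(\cL_n)\in\Lambda_1$ and $2\le p<\infty$. Assume either that
\begin{equation}\label{h1}
\sup_n\|R(A,\cL_n)\|_p<\infty,
\end{equation}
or that for some $c\in\R\setminus\Spec(A)$
\begin{equation}\label{h2}
\sup_n\big\|R\big((A-c)^{-1},(A-c)\cL_n\big)\big\|_p<\infty .
\end{equation}
Then $(\cL_n)$ is exact for $A$. Moreover, the total multiplicity of $\Spec_2(A,\cL_n)$ in any disc centred at a point of $\Spec_\ess(A)$ tends to infinity.
\end{theorem}
\begin{proof}
By (A), it is enough to prove the last claim. Assume \eqref{h1}, and let $\lambda\in\Spec_\ess(A)$, $\varepsilon>0$ and $K\in\N$. The range of $E((\lambda-\varepsilon/2,\lambda+\varepsilon/2))$ contains a $K$-dimensional subspace. Approximate a basis of it in the graph norm. For all large $n$ this gives a $K$-dimensional subspace of $\cL_n$ on which $\|(A-\lambda)u\|\le\varepsilon\|u\|$. By Corollary~\ref{c:count}(i), at least $K-C\varepsilon^{-p}$ points lie within $2\varepsilon$ of $\lambda$. Here $C$ is independent of $n$ and $K$, and $K$ is arbitrary.

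Now assume \eqref{h2}. The projections onto $(A-c)\cL_n$ converge strongly to the identity. So the first case applies to the bounded operator $(A-c)^{-1}$ at the point $(\lambda-c)^{-1}$ of its essential spectrum. We return to $A$ by (B).
\end{proof}

The theorem is false for $p=\infty$. Indeed, the residuals in the counterexample of \cite[Lemma~2.5]{sh2} tend to zero in operator norm.

\begin{corollary}\label{c:rank}
Let $\Spec(A)\ne\R$ and $(\cL_n)\in\Lambda_1$. If $\dim(\cL_n+A\cL_n)-\dim\cL_n$ is bounded, then $(\cL_n)$ is exact for $A$.
\end{corollary}
\begin{proof}
Take $c\in\R\setminus\Spec(A)$, $G=(A-c)^{-1}$ and $\cM_n=(A-c)\cL_n$. Since $\cM_n+G\cM_n=\cL_n+A\cL_n$, the residuals $R(G,\cM_n)$ have bounded rank. Their norms do not exceed $\|G\|$, so \eqref{h2} holds.
\end{proof}

Example~\ref{e:tan} shows that the hypothesis $\Spec(A)\neq\R$ cannot be dropped.

\subsection{Band matrices and ergodic operators}

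\begin{example}\label{e:band}
By Corollary~\ref{c:rank}, the usual finite sections are exact for every bounded self-adjoint band matrix on $\ell^2(\N)$ or $\ell^2(\Z)$. This remains true for unbounded band matrices which are essentially self-adjoint on finite sequences, provided that the spectrum is not the whole line. Likewise, the Krylov spaces of a cyclic vector are exact for any bounded self-adjoint operator.
\end{example}

The next statement is a second order counterpart of Szeg\H{o}'s theorem, in the form given to it by Arveson \cite{ar}.

\begin{corollary}\label{c:szego}
Let $A$ be bounded, $(\cL_n)\in\Lambda_1$ and $N_n=\dim\cL_n\to\infty$. Assume that $\|R(A,\cL_n)\|_2^2=o(N_n)$, and that the measures $N_n^{-1}\Tr P_nE(\cdot)P_n$ converge weakly to $\mu$. Then the normalised counting measures of $\Spec_2(A,\cL_n)$ converge weakly to $\mu$. If $\Spec_\ess(A)\subseteq\supp\mu$, then $(\cL_n)$ is exact for $A+K$ for every compact $K=K^*$.
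\end{corollary}
\begin{proof}
The first claim follows from Corollary~\ref{c:count}(iii). It implies that $\supp\mu$ lies in the limit set. The hypotheses persist for $A+K$ with the same $\mu$, because $\|KP_n\|_2^2=o(N_n)$ and $f(A+K)-f(A)$ is compact for continuous $f$. Weyl's theorem and (A) complete the proof.
\end{proof}

\begin{example}
Let $A$ be multiplication by a real $a\in L^\infty(-\pi,\pi)$, and let $\cL_n$ be the trigonometric polynomials of degree at most $n$. Then $\|R\|_2^2=\sum_k\min(|k|,N_n)|\widehat a_k|^2=o(N_n)$, and $\mu$ is the distribution of $a$. So $(\cL_n)$ is exact for $A$ and its compact perturbations.
\end{example}

\begin{example}
Let $A$ belong to an ergodic family of bounded finite range operators on $\ell^2(\Z^d)$, and let $\cL_n=\ell^2(\{-n,\dots,n\}^d)$. Then $\|R\|_2^2=O(n^{d-1})$. Almost surely, $\mu$ exists and is the density of states, whose support is $\Spec(A)$ \cite{pafi}. So cubes are exact for periodic, quasi-periodic and random operators of this kind in every dimension, and for their compact perturbations.
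\end{example}

\section{Finite element applications}\label{s:fem}

Let $A=-\Delta+V$ in $L^2(\R^d)$, where $V$ is real, bounded and Lipschitz. Its domain is the Sobolev space $\sH^2$. Put $\Omega_\ell=[-\ell,\ell]^d$, and let $\ell_n\to\infty$ and $h_n\to0$. We assume that $\cL_n\subset\sH^2$ consists of functions supported in $\Omega_{\ell_n}$, that $\dim\cL_n\le C(\ell_n/h_n)^d$, and that
\begin{equation}\label{approx}
\dist_{\sH^2}(w,\cL_n)\le Ch_n\|w\|_{\sH^3}\qquad\text{for }w\in\sH^3\text{ with }\supp w\subseteq\Omega_{\ell_n-1}.
\end{equation}
These are standard properties of $C^1$ elements on uniform meshes of size $h_n$, such as Hermite elements or tensor product splines of degree at least two. They imply that $(\cL_n)\in\Lambda_1$. Fix $c<\inf V$ and put $G=(A-c)^{-1}$ and $\cM_n=(A-c)\cL_n$.

\begin{lemma}\label{l:fem}
If $d<p<\infty$ and $p\ge2$, then $\|R(G,\cM_n)\|_p^p\le C(\ell_n^{d-1}+h_n^{p-d}\ell_n^d)$.
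\end{lemma}
\begin{proof}
We drop the index $n$. Since $V$ is Lipschitz, $G^2:L^2\to\sH^3$ is bounded. Choose $\chi\in C_c^\infty(\Omega_{\ell-1})$ equal to $1$ on $\Omega_{\ell-2}$, with derivatives bounded uniformly in $\ell$. Then
\[
G=(A-c)\chi G^2+K,\qquad K=(1-\chi)G+[\Delta,\chi]G^2 .
\]
By \eqref{approx}, the distance from $(A-c)\chi G^2f$ to $\cM$ is at most $Ch\|f\|$. So the first term contributes to the residual an operator of norm at most $Ch$ and rank at most $C(\ell/h)^d$.

The operator $K:L^2\to\sH^1$ is bounded uniformly in $\ell$. If $f\in\cM$, then $Gf\in\cL$, so $Kf$ vanishes outside $\Sigma=\Omega_\ell\setminus\Omega_{\ell-2}$. By the Kato--Seiler--Simon inequality \cite[Theorem~4.1]{si},
\[
\|K|_\cM\|_p^p\le C\|\mathbf 1_\Sigma(1-\Delta)^{-1/2}\|_p^p\le C|\Sigma|\int_{\R^d}(1+|\xi|^2)^{-p/2}\,d\xi\le C\ell^{d-1}.\qedhere
\]
\end{proof}

\begin{definition}
A function $V_0$ on $\R^d$ is \emph{recurrent} if, for all $r,\varepsilon>0$, the set of $x\in\Z^d$ with $\sup_{|y|\le r}|V_0(x+y)-V_0(y)|<\varepsilon$ has positive lower density with respect to the cubes $\Omega_\ell$.
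\end{definition}

Continuous periodic and Bohr almost periodic functions are recurrent. By the ergodic theorem, so is almost every sample of a $\Z^d$-stationary continuous random field.

\begin{theorem}\label{t:fem}
The sequence $(\cL_n)$ is exact for $A$ in each of the following cases.
\begin{itemize}
\item[(i)] $d=1$ and $h_n=O(\ell_n^{-\alpha})$ for some $\alpha>0$.
\item[(ii)] $d$ is arbitrary and $V=V_0+V_1$, where $V_0$ and $V_1$ are real, bounded and Lipschitz, $V_0$ is recurrent, and $V_1$ tends to zero at infinity.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i), Lemma~\ref{l:fem} gives \eqref{h2} for any $p\ge2$ with $\alpha(p-1)\ge1$.

In case (ii), by (A) it suffices to consider $\lambda\in\Spec_\ess(A)\subseteq\Spec(-\Delta+V_0)$. Given $\varepsilon>0$, choose a normalised $\varphi\in C_c^\infty$ with $\|(-\Delta+V_0-\lambda)\varphi\|<\varepsilon$. By recurrence and the decay of $V_1$, there is $\kappa>0$ such that, for large $n$, at least $\kappa\ell_n^d$ translates of $\varphi$ have disjoint supports in $\Omega_{\ell_n-1}$ and satisfy $\|(A-\lambda)\varphi(\cdot-x)\|\le3\varepsilon$. On their span we have $\|(A-\lambda)w\|\le3\varepsilon\|w\|$ and $\|w\|_{\sH^3}\le C_\varphi\|w\|$.

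Project this span onto $\cL_n$, orthogonally in $\sH^2$. By \eqref{approx}, for large $n$ the image has the same dimension, and $\|(A-\lambda)u\|\le4\varepsilon\|u\|$ on it. For such $u$, put $f=(A-c)u\in\cM_n$ and $\mu=(\lambda-c)^{-1}$. Then
\[
\|(G-\mu)f\|=\mu\|(A-\lambda)u\|\le4\mu\|G\|\varepsilon\|f\| .
\]
Lemma~\ref{l:fem} with $p=d+1$ gives $\|R(G,\cM_n)\|_p^p=o(\ell_n^d)$. By Corollary~\ref{c:count}(i), $\Spec_2(G,\cM_n)$ has points within $8\mu\|G\|\varepsilon$ of $\mu$ for all large $n$. Now apply (B).
\end{proof}

Case (i) needs no structure in $V$, and case (ii) needs no relation between the mesh size and the size of the domain. Both cover the potential $\cos x-e^{-x^2}$ considered in \cite{bost}.

\section{Arbitrary lattice operators}\label{s:lattice}

A \emph{lattice operator} is a bounded self-adjoint operator $A$ on $\ell^2(\Z^d;\C^m)$ whose matrix entries vanish for $|x-x'|>\rho$, for some $\rho\ge1$. Here $|\cdot|$ is the maximum norm. From now on $P_t$ is the projection onto the cube $|x|\le t$, and $\cL_n$ is the range of $P_n$. Thus $\|R(A,\cL_n)\|_2^2\le Cn^{d-1}$. We count the states in a cube by the measure
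\[
\nu_t(\cdot)=\Tr P_tE(\cdot)P_t .
\]
For $0<\theta<1/2$ we count the states near its boundary by
\[
\beta_n^\theta(J)=\nu_{n+n^\theta}(J)-\nu_{n-n^\theta}(J).
\]

\subsection{Counting states near an invisible point}
For most cubes, few of the states lie near the boundary.

\begin{lemma}\label{l:reg}
There is a set $\cN\subseteq\N$ of density one with the following property. For each open interval $J$ with rational endpoints and each $\theta\in\{\frac13,\frac14,\dots\}$,
\[
\beta_n^\theta(J)\le2n^{2\theta-1}\nu_n(J)\qquad\text{for all large }n\in\cN .
\]
\end{lemma}
\begin{proof}
Given countably many sets of density one, there is a set of density one contained in each of them up to finitely many elements. So we may fix $J$ and $\theta$, and assume that $E(J)\ne0$. The function $\log\nu_t(J)$ is non-decreasing, and for large $M$ it varies by at most $C\log M$ on $[M/2,3M]$. Hence
\[
\sum_{M\le n\le2M}\log\frac{\nu_{n+n^\theta}(J)}{\nu_{n-n^\theta}(J)}\le CM^\theta\log M .
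\]
At most $CM^{1-\theta}\log M=o(M)$ terms exceed $n^{2\theta-1}$. The other values of $n$ satisfy the claim, since $e^s-1\le2s$ on $[0,1]$.
\end{proof}

The next lemma localises Corollary~\ref{c:count} in energy. Only the boundary states between the energy of interest and a spectral gap enter the bound.

\begin{lemma}\label{l:local}
Let $J$ be a bounded open interval containing a point $c\notin\Spec(A)$. Let $I\subseteq J$ be an open interval, $K\subset I$ a compact interval and $0<\theta<1/2$. There is $C$ such that
\[
\nu_n(K)\le C\big(\beta_n^\theta(J)+n^{-1}\big)\qquad\text{whenever}\qquad\Spec_2(A,\cL_n)\cap\D(I)=\varnothing .
\]
\end{lemma}
\begin{proof}
Write $P=P_n$ and $r=\beta_n^\theta(J)+n^{-1}$. All constants below are independent of $n$, which we may assume to be large.

\emph{Step 1: a commutator bound.} Fix an integer $q\ge(d+1)/\theta$. We claim that
\begin{equation}\label{comm}
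\|(1-P)\varphi(A)P\|_1\le C\|\varphi\|_{C^q}\,r,\qquad\varphi\in C_c^\infty(J).
\end{equation}
By Jackson's theorem, some polynomial $\pi$ of degree at most $n^\theta/\rho$ satisfies $|\varphi-\pi|\le Cn^{-q\theta}\|\varphi\|_{C^q}$ on $\Spec(A)$. Let $S=P_{n+n^\theta}-P_{n-n^\theta}$. By finite range, $(1-P)\pi(A)P=(1-P)S\pi(A)SP$. Since $P$ has rank $O(n^d)$, replacing $\pi$ by $\varphi$ changes either side by at most $Cn^{-1}\|\varphi\|_{C^q}$ in trace norm. Finally, $\|S\varphi(A)S\|_1\le\sup|\varphi|\,\|E(J)S\|_2^2=\sup|\varphi|\,\beta_n^\theta(J)$.

\emph{Step 2: a comparison pencil.} Choose an open interval $J_0\supset K\cup\{c\}$ with $\overline{J_0}\subset J$, and a non-negative $k\in C_c^\infty(J)$ equal to $1$ near $\overline{J_0}$. Put
\[
g_z(t)=(t-z)^2+k(t),\qquad\widetilde Q(z)=Pg_z(A)|_{\cL_n}.
\]
There is $\eta\in(0,1)$ such that $\Re g_z(t)\ge\eta$ for all $t\in\R$ and all $z$ in the rectangle $U=J_0+i(-\eta,\eta)$. Thus $\|\widetilde Q(z)^{-1}\|\le1/\eta$ on $U$.

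Let $U^+$ be the upper half of $U$, and write $y=\Im z$. Fix a smooth function $\omega$ which vanishes near $c$ and equals $1$ on $\Spec(A)$. For $z\in U^+$ define, with principal logarithms,
\[
b_z(t)=\omega(t)\begin{cases}2\Log(t-z)-\Log g_z(t),&t\ge c,\\ 2\Log(z-t)-\Log g_z(t),&t<c.\end{cases}
\]
The function $b_z$ vanishes outside the convex hull of $\supp k$, so $b_z\in C_c^\infty(J)$. (The change of branch at $c$ is what makes the support compact.) It is holomorphic in $z$, and
\[
g_z(t)e^{b_z(t)}=(t-z)^2\ \text{ on }\Spec(A),\qquad\sup|b_z|\le C+2\log\tfrac1y,\qquad\|b_z\|_{C^q}\le Cy^{-q}.
\]

\emph{Step 3: a perturbation determinant.} Let $B=b_z(A)$ and $B_P=PB|_{\cL_n}$. On $\cL_n$ we have
\begin{gather*}
Q(z)-\widetilde Q(z)e^{B_P}=Pg_z(A)(e^B-e^{B_P}),\\
e^B-e^{B_P}=\int_0^1e^{sB}(1-P)BP\,e^{(1-s)B_P}\,ds .
\end{gather*}
By \eqref{comm}, the operator $X(z)=\widetilde Q(z)^{-1}Q(z)e^{-B_P}-1$ therefore satisfies
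\begin{equation}\label{X}
\|X(z)\|_1\le Ce^{2\|B\|}y^{-q}r\le Cy^{-q-4}r .
\end{equation}
For $z\in U$ define
\[
v(z)=\frac1r\Big(\log|\det Q(z)|-\log|\det\widetilde Q(z)|-\int_{\supp k}\log\frac{|t-z|^2}{|g_z(t)|}\,d\nu_n(t)\Big).
\]
This function is locally integrable and $v(\overline z)=v(z)$. On $U^+$ it equals $r^{-1}\log|\det(1+X)|$. So it is subharmonic there, and $v\le Cy^{-q-4}$ by \eqref{X}. The hypothesis on $\Spec_2(A,\cL_n)$ gives, in the sense of distributions,
\begin{equation}\label{lap}
\Delta v=-4\pi r^{-1}\nu_n\qquad\text{on }U\cap\D(I).
\end{equation}

\emph{Step 4: a lower bound for $v$.} Fix $z_0=c+iy_0\in U^+$ with $y_0<\dist(c,\Spec(A))$. Then $\Re(t-z_0)^2$ has a positive lower bound on $\Spec(A)$. Hence $Q(z_0)^{-1}$, and with it $(1+X(z_0))^{-1}$, is bounded uniformly in $n$. The identity $(1+X)^{-1}=1-(1+X)^{-1}X$ and \eqref{X} give $v(z_0)\ge-C$. A family of subharmonic functions on a connected open set which is locally bounded above, and bounded below at one point, is bounded in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{ho}. So $v$ is bounded in $L^1_{\rm loc}(U^+)$.

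Choose a compact interval $K'\subset I\cap J_0$ with $K$ in its interior. Choose $y_1>0$ so that the complex $2y_1$-neighbourhood of $K'$ lies in $U\cap\D(I)$. By \eqref{lap}, $v$ is harmonic in the upper half of this neighbourhood. The mean value property gives $|v(x+iy)|\le C$ for $x\in K'$ and $3y_1/4\le y\le y_1$. For $0<y\le y_1$, apply Harnack's inequality to $Cy^{-q-4}-v$ on the disc with centre $x+iy$ and radius $y/2$. We obtain
\[
-v(x+\tfrac34iy)\le2Cy^{-q-4}-3v(x+iy).
\]
Iteration yields an integer $M$, independent of $n$, such that
\begin{equation}\label{poly}
|v(x+iy)|\le C|y|^{-2M},\qquad x\in K',\quad0<|y|\le y_1 .
\end{equation}

\emph{Step 5: conclusion.} Take a non-negative $\phi\in C_c^\infty(K')$ equal to $1$ on $K$, and $\tau\in C_c^\infty(-y_1,y_1)$ equal to $1$ near zero. We use the standard almost harmonic extension
\[
\Phi(x+iy)=\tau(y)\sum_{j=0}^M\frac{(-1)^j}{(2j)!}\phi^{(2j)}(x)y^{2j},
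\]
for which $|\Delta\Phi|\le C|y|^{2M}$. By \eqref{lap} and \eqref{poly},
\[
\nu_n(K)\le\int\phi\,d\nu_n=-\frac r{4\pi}\iint v\,\Delta\Phi\,dx\,dy\le Cr.\qedhere
\]
\end{proof}

In the opposite direction, an energy with very few states is detected because those states are localised. The proof is an estimate of Agmon type.

\begin{lemma}\label{l:few}
Let $\lambda\in\Spec(A)$, $I=(\lambda-\varepsilon,\lambda+\varepsilon)$ and $0<\eta<1$. If $n$ is large and $\nu_n(I)<n^{1-\eta}$, then $\Spec_2(A,\cL_n)\cap\D(I)\ne\varnothing$.
\end{lemma}
\begin{proof}
Put $\theta=\eta/2$. The region $n/2<|x|\le n$ contains at least $n^{1-\theta}/3$ disjoint shells of width $\lfloor n^\theta\rfloor$. The projection $S_0$ onto one of them satisfies $\|E(I)S_0\|^2\le\Tr S_0E(I)S_0\le3n^{-\theta}\le3/4$. Consequently
\begin{equation}\label{shell}
\|(A-\mu)w\|\ge\tfrac\varepsilon4\|w\|\qquad\text{if }w=S_0w\text{ and }|\mu-\lambda|<\varepsilon/2 .
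\end{equation}

Fix a standard basis vector $e$ whose spectral measure charges $(\lambda-\varepsilon/2,\lambda+\varepsilon/2)$. The spectral measures of the Galerkin matrices in $e$ converge weakly to this measure, and $\dim\cL_n\le Cn^d$. So, for large $n$, the Galerkin matrix has an eigenvalue $\mu$ in that interval with a unit eigenvector $u$ such that $|\langle u,e\rangle|\ge C^{-1}n^{-d/2}$. Note that $P_n(A-\mu)u=0$.

Fix an integer $q>2d/\theta$. For $1\le j\le q$, let the shell $S_j$ be obtained from $S_{j-1}$ by removing a layer of width $n^\theta/(3q)$ on each side. Choose a function $0\le\chi_j\le1$ with Lipschitz constant $O(n^{-\theta})$, equal to $1$ on $S_j$ and vanishing within distance $\rho$ of the complement of $S_{j-1}$. Then $(A-\mu)\chi_ju=[A,\chi_j]S_{j-1}u$ and $\|[A,\chi_j]\|\le Cn^{-\theta}$. By \eqref{shell}, $\|S_ju\|\le Cn^{-\theta}\|S_{j-1}u\|$. Hence $\|S_qu\|\le Cn^{-q\theta}$.

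Let $t$ be the middle radius of $S_q$ and put $w=P_tu\in\cL_n$. Then $\|w\|\ge C^{-1}n^{-d/2}$ and $\|(A-\mu)w\|=\|[A,P_t]S_qu\|\le Cn^{-q\theta}$. Proposition~\ref{p:quasi} gives a second order spectral point within $Cn^{3d/2-q\theta}$ of $\mu$. For large $n$ it lies in $\D(I)$.
\end{proof}

\subsection{The visible part of the spectrum}

\begin{theorem}\label{t:lattice}
Let $A$ be a lattice operator in any dimension, let $\cN$ be the set of density one from Lemma~\ref{l:reg}, and put $\mathcal V=\lim_{n\in\cN}\Spec_2(A,\cL_n)$.
\begin{itemize}
\item[(i)] The boundary of $\Spec(A)$ in $\R$ is contained in $\mathcal V$.
\item[(ii)] Let $\lambda\in\Spec(A)\setminus\mathcal V$ and $0<\eta<1$. Let $J\ni\lambda$ be an open interval not contained in $\Spec(A)$. There are an open interval $I\ni\lambda$ and a constant $C$ such that, for infinitely many $n$,
\[
n^{1-\eta}\le\nu_n(I)\le Cn^{d-1}\qquad\text{and}\qquad\nu_n(J)\ge n^{1-\eta}\nu_n(I).
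\]
\item[(iii)] If an open interval $J$ is not contained in $\Spec(A)$ and $\nu_n(J)=O(n^s)$ for some $s<2$, then $\Spec(A)\cap J\subseteq\mathcal V$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\lambda\in\Spec(A)\setminus\mathcal V$. There are $I_0=(\lambda-\varepsilon,\lambda+\varepsilon)$ and an infinite set $\cN'\subseteq\cN$ such that $\Spec_2(A,\cL_n)$ misses $\D(I_0)$ for $n\in\cN'$. Let $J$ be an open interval with rational endpoints, not contained in $\Spec(A)$, and let $K\subset J\cap I_0$ be a compact interval. Lemmas~\ref{l:reg} and~\ref{l:local} give, for each $\theta\in\{\frac13,\frac14,\dots\}$,
\begin{equation}\label{boot}
\nu_n(K)\le C\big(n^{2\theta-1}\nu_n(J)+n^{-1}\big)\qquad\text{for large }n\in\cN'.
\end{equation}

(i) Suppose that $\lambda$ is a boundary point, so that $I_0$ contains some $c\notin\Spec(A)$. Choose open intervals $J_0,\dots,J_{2d+1}\subset I_0$ with rational endpoints, all containing $\lambda$ and $c$, such that $\overline{J_i}\subset J_{i+1}$. Apply \eqref{boot} with $\theta=1/4$ to each consecutive pair. Since $\nu_n(J_{2d+1})\le Cn^d$, we get $\nu_n(J_0)\le Cn^{-1/2}$ for large $n\in\cN'$. This is impossible, because $\nu_n(J_0)$ increases to $\Tr E(J_0)>0$.

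(ii) After shrinking $J$ and $\varepsilon$, we may assume that $J$ has rational endpoints and $I_0\subseteq J$. Take $I=(\lambda-\varepsilon/4,\lambda+\varepsilon/4)$, and let $n\in\cN'$ be large. The lower bound on $\nu_n(I)$ follows from Lemma~\ref{l:few}. The bound on $\nu_n(J)$ then follows from \eqref{boot} with $K=\overline I$ and $2\theta<\eta$. By Theorem~\ref{t:hw}, at most $4\varepsilon^{-2}\|R\|_2^2$ indices satisfy $|\lambda_j-\lambda|\le\varepsilon/2$. For all other indices, $\|E(I)u_j\|\le4\varepsilon^{-1}\|Ru_j\|$. Hence
\[
\nu_n(I)=\sum_j\|E(I)u_j\|^2\le20\varepsilon^{-2}\|R\|_2^2\le Cn^{d-1}.
\]

(iii) A point of $J\cap\Spec(A)\setminus\mathcal V$ would give $\nu_n(J)\ge n^{2-2\eta}$ for infinitely many $n$ and each small $\eta>0$, by (ii).
\end{proof}

In particular, a nowhere dense spectrum is detected in full along $\cN$. So is a band of modes guided by a line defect, for which $\nu_n(J)=O(n)$, when it is adjacent to a gap.

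For $d=2$, part (ii) leaves very little room. Near an invisible point there must be roughly $n$ states, as for a one-dimensional channel. On either side, roughly $n^2$ states must be met before any gap is reached. This describes the edge spectrum of a topological insulator.

\section{Invisible edge spectrum}\label{s:chiral}

Let $A$ be a lattice operator on $\Z^2$ which commutes with translations in $x_1$. We regard $u\in\cH$ as a sequence of columns $u(x_1)\in\cK=\ell^2(\Z;\C^m)$. Then
\[
(Au)(x_1)=\sum_{|j|\le\rho}A_ju(x_1+j),\qquad a(\xi)=\sum_{|j|\le\rho}A_je^{ij\xi}.
\]
The symbol $a(\xi)$ is an entire family of bounded operators on $\cK$, with $a(\xi)^*=a(\overline\xi)$. The spectrum of $A$ is the union of the spectra of $a(\xi)$ for real $\xi$.

\begin{definition}
A real number $\lambda$ is a \emph{chiral energy} of $A$ if there is $\xi_0\in\R$ such that:
\begin{itemize}
\item[(a)] $a(\xi)-\lambda$ is invertible for all real $\xi\notin\xi_0+2\pi\Z$;
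\item[(b)] $\lambda$ is a simple isolated eigenvalue of $a(\xi_0)$, and the corresponding analytic eigenvalue $e(\xi)$ of $a(\xi)$ satisfies $e'(\xi_0)\ne0$.
\end{itemize}
\end{definition}

\begin{example}\label{e:qwz}
Let $m=2$. Put $\mu(x_2)=0$ for $x_2\ge0$ and $\mu(x_2)=2$ for $x_2<0$. For real $\xi$ define
\begin{gather*}
a(\xi)=\begin{pmatrix}\sin\xi&b(\xi)^*\\ b(\xi)&-\sin\xi\end{pmatrix},\\
(b(\xi)f)(x_2)=f(x_2+1)-(\mu(x_2)+1-\cos\xi)f(x_2).
\end{gather*}
This nearest neighbour operator is an interface between a topological and a trivial phase of the model of Qi, Wu and Zhang \cite{qwz}. Since $a^2=\sin^2\xi+\operatorname{diag}(b^*b,bb^*)$, the operator $a(\xi)$ is invertible when $\sin\xi\ne0$. It is also invertible at $\xi=\pi$, because $\mu+2\ge2$ makes $b(\pi)$ invertible. Solving the recurrence in both directions from $x_2=0$ shows that $b(0)$ is onto, with kernel spanned by $2^{x_2}\mathbf 1_{x_2\le0}$. So zero is a simple isolated eigenvalue of $a(0)$. As $a'(0)=\operatorname{diag}(1,-1)$, we have $e'(0)=1$. Hence zero is a chiral energy.
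\end{example}

\begin{theorem}\label{t:chiral}
Let $\lambda$ be a chiral energy of $A$. There is an open interval $I\ni\lambda$, contained in $\Spec_\ess(A)$, such that
\[
\Spec_2(A,\cL)\cap\D(I)=\varnothing
\]
for every subspace $\cL$ which is spanned by standard basis vectors and satisfies $\cL_n\subseteq\cL\subseteq\cL_{n+1}$ for some $n\ge1$.
\end{theorem}
\begin{proof}
After subtracting $\lambda$ and conjugating by $e^{i\xi_0x_1}$, we may assume that $\lambda=\xi_0=0$. The real values of $e(\xi)$ fill a neighbourhood of zero, which therefore lies in $\Spec_\ess(A)$. Let $\Pi(\xi)$ be the Riesz projection of $a(\xi)$ at $e(\xi)$, and put $\Pi=\Pi(0)$. Operators on $\cK$ act on $\cH$ column by column. Constants below are independent of $z$, $n$ and $\cL$.

\emph{Step 1: a lower bound for $A$.} For small real $k$ and $f\in\cK$, condition (b) gives
\[
|k|\|f\|+\|(1-\Pi(k))f\|\le C\|a(k)f\| .
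\]
Here we may replace $\Pi(k)$ by $\Pi$, since $\Pi(k)-\Pi=O(|k|)$. For the remaining $k\in[-\pi,\pi]$, the inverse of $a(k)$ is uniformly bounded by (a). With $(Dw)(x_1)=w(x_1+1)-w(x_1)$, Plancherel's theorem yields
\begin{equation}\label{coerc}
\|Dw\|+\|(1-\Pi)w\|\le C\|Aw\|,\qquad w\in\cH .
\end{equation}

\emph{Step 2: removing the spectral parameter.} For small $z\in\C$, let $\xi=O(|z|)$ solve $e(\xi)=z$. Put
\[
W=\Pi(\xi)\Pi+(1-\Pi(\xi))(1-\Pi)=1+(\Pi(\xi)-\Pi)(2\Pi-1).
\]
Then $W=1+O(|z|)$ and $W\Pi=\Pi(\xi)W$. Let $T$ be the bounded operator on $\cH$ with symbol
\[
t(k)=W^{-1}(a(k+\xi)-z)W .
\]
On finitely supported sequences of columns, $T=W^{-1}e^{-i\xi x_1}(A-z)e^{i\xi x_1}W$. The difference $t(k)-a(k)$ is a trigonometric polynomial of degree at most $\rho$ with coefficients $O(|z|)$. Both $t(0)$ and $a(0)$ are annihilated by $\Pi$ on either side. Hence
\[
t(k)-a(k)=(1-\Pi)(t(0)-a(0))(1-\Pi)+O(|z||e^{ik}-1|),
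\]
and \eqref{coerc} gives
\begin{equation}\label{rel}
\|(T-A)w\|+\|(T^*-A)w\|\le C|z|\|Aw\| .
\end{equation}

\emph{Step 3: localisation of $W$.} Let $\Gamma=(W^*)^{-1}-W$. We claim that, on $\cK$,
\begin{equation}\label{gam}
\|\Gamma\|+\|x_2\Gamma\|\le C|z| .
\end{equation}
By finite range, $[x_2,a(\xi)]$ is bounded and analytic in $\xi$. By the Riesz integral, $\Pi(\xi)$ preserves $\Dom(x_2)$, and $[x_2,\Pi(\xi)]$ is also bounded and analytic. Since $\Dom(x_2)$ is dense, the unit vector $\varphi$ spanning the range of $\Pi$ belongs to it. Thus $x_2\Pi(\xi)\varphi$ is analytic in $\xi$. As $\Pi(\xi)$ has rank one, $x_2\Pi(\xi)$ is a bounded analytic family. Now \eqref{gam} follows from the formula for $W$ and the identities
\begin{gather*}
\Gamma=(1-W^*)(W^*)^{-1}+(1-W),\\
W^*-1=(2\Pi-1)(\Pi(\overline\xi)-\Pi).
\end{gather*}

\emph{Step 4: conclusion.} Let $P$ project onto $\cL$, and suppose that $u\in\cL$ satisfies $P(A-z)^2u=0$. Put $w=W^{-1}e^{-i\xi x_1}u$. Since $P$ commutes with functions of $x_1$, we have $Ww\in\cL$ and $PWT^2w=0$. Pairing the last identity with $(W^*)^{-1}w$ gives
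\begin{equation}\label{pair}
\langle T^2w,w\rangle=\langle T^2w,W^*h\rangle,\qquad h=(1-P)(W^*)^{-1}w=(1-P)\Gamma w .
\end{equation}

The sequence $w$ vanishes for $|x_1|>n+1$. Therefore $\|w\|\le Cn\|Dw\|$ and $\|w(\pm(n+1))\|\le\|Dw\|$. In each column with $|x_1|\le n$, the vector $h(x_1)$ is supported in $|x_2|>n$, so \eqref{gam} gives $\|h(x_1)\|\le C|z|n^{-1}\|w(x_1)\|$. In the two outer columns, $\|h(x_1)\|\le C|z|\|w(x_1)\|$. Altogether,
\[
\|h\|\le C|z|\|Dw\|\le C|z|\|Aw\| .
\]
From this, \eqref{rel} and \eqref{pair} we obtain
\[
(1-C|z|)\|Aw\|^2\le\Re\langle Tw,T^*w\rangle=\Re\langle Tw,T^*W^*h\rangle\le C|z|\|Aw\|^2 .
\]
If $|z|$ is below a threshold independent of $\cL$, then $Aw=0$. By \eqref{coerc}, $Dw=0$, so $w=0$ and $u=0$.
\end{proof}

\begin{corollary}\label{c:final}
\begin{itemize}
\item[(i)] Cubes are exact for all lattice operators on $\Z^d$ if and only if $d=1$.
\item[(ii)] There are a bounded self-adjoint $A$, an increasing sequence $(\cM_k)\in\Lambda_1$ with $\dim\cM_k=k$, and an open interval $I\subset\Spec_\ess(A)$, such that $\Spec_2(A,\cM_k)\cap\D(I)=\varnothing$ for all large $k$.
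\end{itemize}
\end{corollary}
\begin{proof}
The case $d=1$ of (i) is Example~\ref{e:band}, and the case $d=2$ follows from Example~\ref{e:qwz} and Theorem~\ref{t:chiral}. For $d>2$, take the tensor product of that example with the identity on $\ell^2(\Z^{d-2})$. This changes neither the spectrum nor the second order spectra relative to cubes. For (ii), enumerate the standard basis in Example~\ref{e:qwz} square by square, and let $\cM_k$ be spanned by its first $k$ elements.
\end{proof}

Part (ii) answers the first question in the concluding section of \cite{sh2}: an interval of essential spectrum can be missed under the slowest possible growth of dimension, and along every subsequence. The same example shows that the gap hypothesis in Theorem~\ref{t:lattice}(iii) is necessary, since $\nu_n(I)=O(n)$ for a small interval $I$ around a chiral energy.

\begin{remark}
The second question in \cite{sh2} asks whether the limit set can be disjoint from the spectrum of a bounded operator. By Theorem~\ref{t:lattice}(i), this cannot happen along $\cN$ for lattice operators and cubes. Example~\ref{e:tan} shows that it does happen for an unbounded operator. We have not addressed the general bounded case, and we do not know whether $\cN$ can be replaced by $\N$ in Theorem~\ref{t:lattice}.
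\end{remark}

\end{document}
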